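\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rk}{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\E{{\mathcal E}}
\newcommand\D{{\mathcal D}}
\newcommand\M{{\mathcal M}}
\newcommand\p{\partial}
\newcommand\op[1]{\operatorname{#1}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\begin{document}

\title[Recursion operators in higher dimensions]{Recursion operators in higher dimensions,\\ their symbols and Lax pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which PDE in three or more independent variables admit a recursion operator, understood as a B\"acklund auto-transformation, of any order, of the linearized equation. For determined systems with irreducible symbol we prove that such an operator forces linear degeneracy. A non-degenerate second order equation with a recursion operator is either contact linearizable, or it has three or four independent variables and an isospectral dispersionless Lax pair. Among equations of Hirota type, recursion operators exist precisely for the linearizable and the heavenly equations.
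\end{abstract}

\maketitle

\section{Introduction and main results}

For equations with two independent variables a recursion operator is a standard sign of integrability. With more variables its role is less clear. Zakharov and Konopelchenko \cite{ZK} found a perturbative obstruction to recursion operators for multidimensional evolution equations, and the substitutes known for equations of KP type are bilocal \cite{SF}.

Many multidimensional examples appear, however, if a recursion operator is viewed as a B\"acklund auto-transformation of the linearized equation \cite{Pa,Gu,Ma}. Such operators are known for the heavenly equations and their deformations \cite{DM,MNS,MS,KM}, and for a number of equations in 3D \cite{MS,Mo,Se}. The general constructions of \cite{MS,Se} start from a Lax pair, and the scalar equations for which they give an operator on the solutions of the linearized equation are linearly degenerate. This raises two questions, which to our knowledge have remained open. Can a genuinely nonlinear equation have a recursion operator? Does a recursion operator imply a Lax pair?

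We answer the first question for all systems with irreducible symbol, and the second for all non-degenerate scalar equations of the second order. The order of the operator and the number of auxiliary potentials are not restricted. For equations in $n\ge3$ independent variables we prove the following.
\begin{itemize}
\item A system with a non-trivial recursion operator is linearly degenerate (Theorem \ref{T1}).
\item A second order equation with a non-trivial recursion operator is contact equivalent to a linear one, unless $n=3$ or $4$ and it has an isospectral Lax pair (Theorem \ref{T2}).
\item An equation $F(u_{ij})=0$ has a non-trivial recursion operator if and only if it is linearizable or is one of the five heavenly equations in 4D (Theorem \ref{T3}).
\end{itemize}
In particular, the dispersionless KP and the Boyer--Finley equations
\begin{gather*}
u_{xt}-(uu_x)_x=u_{yy},\qquad u_{xx}+u_{yy}=e^{u_{tt}}
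\end{gather*}
have no recursion operators in this sense, although both are integrable.

The starting point is that a recursion operator has a principal symbol, which is constant along the bicharacteristics of every solution. We obtain this by the method used for the involutivity of characteristics \cite{GQS}. The analysis of the highest derivatives that follows is close in spirit to the treatment of Lax pairs by Calderbank and Kruglikov \cite{CK}. Freezing of the 1-jet was used for the half-flatness condition in \cite{BFKN}.

Section \ref{S2} constructs the symbol and proves linear degeneracy. Section \ref{S3} treats second order equations, and Section \ref{S4} contains the classification in the Hirota class and examples. The Appendix computes two lower order terms of the symbol, which are needed for semilinear equations.

\section{Recursion operators and their symbols}\label{S2}

We work locally in the holomorphic category; real analytic data are complexified. We pass freely to a smaller neighborhood of a generic jet, and all equivalences are understood in this sense.

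\subsection{Regular equations}

Let $\E$ be a system of $m$ equations $F=0$ of order $k$ on $m$ functions $u$ of $x^1,\dots,x^n$. Denote by $\E^r\subset J^r$ its prolongations ($\E^r=J^r$ for $r<k$), by $D_i$ the total derivatives, and by $\ell$ the linearization of $F$. Let $L(z,\xi)$ be the symbol of $\ell$ at the jet $z$, and $p=\det L$. The \emph{characteristic cone} is $\{\xi:p(z,\xi)=0\}$.

We call $\E$ \emph{regular} if for every $z$ the polynomial $p(z,\cdot)$ is irreducible of degree at least $2$, and its partial derivatives $p_{\xi_1},\dots,p_{\xi_n}$ are linearly independent. A scalar second order equation is regular exactly when $n\ge3$ and its symbol is non-degenerate. All equations below are regular. They can be put in Cauchy--Kovalevskaya form, so each point of $\E^r$ is the jet of a solution.

Let $K$ be the field of meromorphic functions of finitely many jet variables on $\E^\infty$. Put $R=\C[\eta]$ if a jet $z$ is fixed, and $R=K[\eta]$ otherwise. Consider the graded module $\M=R^m/R^mL$ of row vectors.

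\begin{lem}\label{L1}
The module $\M$ is torsion free of rank one over $R/(p)$. Its part of degree $\le j$ has dimension $(\deg p)\,j^{n-1}/(n-1)!+O(j^{n-2})$.
\end{lem}

\begin{proof}
Let $L^*$ be the adjugate matrix. Since $L^*L=p$, the polynomial $p$ annihilates $\M$. Suppose $av=wL$ with $a\notin(p)$. Then $a\,vL^*=pw$, so $vL^*=pw_1$ for some $w_1$, and $v=w_1L$. Thus there is no torsion. The rank is one because $\det L$ has valuation one in the discrete valuation ring $R_{(p)}$. The dimension follows from the injectivity of $v\mapsto vL$ and from $\deg p=mk$.
\end{proof}

The component $\M_r$ is the cotangent space to the fiber of $\E^r\to\E^{r-1}$. A function $f$ of order $\le r$ has the top differential
\[
f_{(r)}=\sum_{|\alpha|=r}\frac{\p f}{\p u_\alpha}\,\eta^\alpha\in\M_r ,
\]
which vanishes if and only if $f$ has order $\le r-1$. Order $-1$ means dependence on $x$ alone. Note that $(D_if)_{(r+1)}=\eta_if_{(r)}$.

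At a smooth point $\eta$ of the cone the kernel of $L(z,\eta)$ is a line, locally spanned by a holomorphic vector $v(\eta)$. We write $\delta_\eta f=f_{(r)}(\eta)\,v(\eta)$; the order $r$ will be clear from the context. For scalar equations we take $v=1$.

\begin{dfn}
Suppose $p$ has order $\le s$. The equation is \emph{linearly degenerate} (in order $s$) if $\delta_\eta p(z,\xi)$, computed in order $s$, vanishes for $\eta=\xi$ on the characteristic cone.
\end{dfn}

For quasilinear first order systems ($s=0$) this is the condition of Lax \cite{Lax}. For equations $g^{ij}(\p u)u_{ij}=0$ ($s=1$) it is the condition studied in \cite{FM}, and for fully nonlinear second order equations ($s=2$) it is complete exceptionality.

\subsection{Recursion operators}

Let $\D$ be the ring of operators in total derivatives with coefficients in $K$, filtered by order. The left module $M=\D^m/\D^m\ell$ consists of the linear differential expressions in a solution $\varphi$ of $\ell\varphi=0$. Since $v\mapsto vL$ is injective, $\op{gr}M=\M$. We denote by $\bar w\in\M$ the leading term of $w\in M$.

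\begin{dfn}\label{RO}
A \emph{recursion operator} is a linear system with coefficients in $K$, for unknowns $\varphi,\psi$ and possibly some auxiliary potentials, such that:
\begin{enumerate}
\item its consequences for $\varphi$ alone are exactly those of $\ell\varphi=0$;
\item it implies $\ell\psi=0$;
\item it implies a relation $w(\psi)=w'(\varphi)$, where $w,w'\in M$ and $w\ne0$.
\end{enumerate}
It is \emph{trivial} if there is a constant $c$ such that $w'=cw$ in all such relations.
\end{dfn}

Condition (3) holds whenever $\varphi$ determines $\psi$ up to functions of at most $n-2$ variables, because by Lemma \ref{L1} the solutions of $\ell\psi=0$ depend on functions of $n-1$ variables. Thus the definition includes the local operators, their inverses, and the B\"acklund transformations given by two first order equations for $\psi$. It does not include bilocal operators, operators whose coefficients involve nonlocal variables, or systems that leave in $\psi$ a freedom as large as that in $\varphi$.

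By (1), $w'$ is determined by $w$, and $w\mapsto w'$ is a $\D$-linear map from a non-zero submodule of $M$ to $M$. A $K$-linear map for which every vector is an eigenvector is scalar. So a non-trivial recursion operator gives a pair
\begin{equation}\label{pair}
w,w'\in M,\qquad w\ne0,\quad w'\notin\C w,\quad \op{Ann}w\subset\op{Ann}w'.
\end{equation}
The module $M$ is that of the Cartan 1-forms on $\E^\infty$, on which the total derivatives act as Lie derivatives. Hence these notions are invariant under contact transformations.

As an example, take the second heavenly equation $u_{13}+u_{24}+u_{11}u_{22}-u_{12}^2=0$ and the fields
\[
V=D_3+u_{22}D_1-u_{12}D_2,\qquad W=D_4+u_{11}D_2-u_{12}D_1 .
\]
They commute on $\E$, and $\ell=D_1V+D_2W=VD_1+WD_2$. So the system
\begin{equation}\label{ex}
D_2\psi=V\varphi,\qquad D_1\psi=-W\varphi
\end{equation}
is a non-trivial recursion operator \cite{DM}.

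\subsection{Ray invariants}

On every solution the total vector field
\[
H_p=\sum_i\bigl(p_{\xi_i}D_i-(D_ip)\,\p_{\xi_i}\bigr)
\]
is the Hamiltonian field of $p$. Its trajectories on the characteristic cone are the bicharacteristics, or rays.

\begin{dfn}
A \emph{ray invariant} is a holomorphic function $\sigma(z,\xi)$ of finite order, defined on an open set of smooth points of $\{p=0\}$, such that $\sigma$ is homogeneous in $\xi$, $H_p\sigma=0$, and the differential of $\sigma$ along the cone does not vanish.
\end{dfn}

Contact transformations preserve rays, and so they preserve ray invariants.

\begin{prop}\label{P1}
An equation with a non-trivial recursion operator has a ray invariant.
\end{prop}

\begin{proof}
Take a pair \eqref{pair} and let $I=\op{Ann}w$. By Lemma \ref{L1} we have $\op{gr}I\subset(p)$. Suppose $\op{gr}I\subset(p^2)$. Then the operators of order $\le j$, applied to $w$, span a space of dimension at least $2(\deg p)j^{n-1}/(n-1)!+O(j^{n-2})$. This contradicts the dimension count in Lemma \ref{L1}. Hence there is an operator $C$ with
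\begin{equation}\label{C}
Cw=Cw'=0,\qquad \text{symbol of }C=ph,\quad h\notin(p).
\end{equation}

Let $e$ be the order of $C$. Its symbol annihilates $\M$, so $C$ raises the order in $M$ by at most $e-1$. It therefore induces additive maps $\nabla:\M_j\to\M_{j+e-1}$. From $CA=AC+[C,A]$ we get
\[
\nabla(av)=a\nabla v+(H_{ph}a)\,v=a\nabla v+h\,(H_pa)\,v
\]
for homogeneous $a\in R$ and $v\in\M$. Moreover $\nabla\bar w=\nabla\bar w'=0$.

By Lemma \ref{L1} there are homogeneous $a,b\notin(p)$ with $a\bar w'=b\bar w$. Applying $\nabla$ and multiplying by $a$ gives $h\,(bH_pa-aH_pb)\,\bar w=0$. Hence $\sigma=b/a$ satisfies $H_p\sigma=0$ on the cone.

It remains to consider the case when $\sigma$ is constant on each cone, that is, $\sigma\in K$. Then $\sum p_{\xi_i}D_i\sigma$ is divisible by $p$ and has smaller degree, so it is zero. By regularity, $D_i\sigma=0$ for all $i$. If $\sigma$ has order $\le r$ with $r\ge0$, then $\eta_i\sigma_{(r)}=0$, whence $\sigma_{(r)}=0$. So $\sigma$ is a constant $c$. The pair $(w,w'-cw)$ again satisfies \eqref{pair}. Its function $\sigma$ is non-zero and has negative degree in $\xi$, so it is not constant on the cones.
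\end{proof}

We call $\sigma$ the \emph{symbol} of the recursion operator. For \eqref{ex} it equals $(\xi_3+u_{22}\xi_1-u_{12}\xi_2)/\xi_2$.

\subsection{Linear degeneracy}

For a function $f(z,\xi)$ on the cone we choose a local extension to all $\xi$, and write $df(\eta)=\sum f_{\xi_i}\eta_i$. Likewise $dp(\eta)=\sum p_{\xi_i}(z,\xi)\,\eta_i$.

\begin{lem}\label{L2}
Suppose $p$ has order $\le s$, and $H_pf=h$ on the cone, where $h$ has order $\le j+1$ and $j\ge s$. Then $f$ has order $\le j$. If $j\ge0$, then for all smooth points $\eta$ of the cone
\begin{equation}\label{refr}
dp(\eta)\,\delta_\eta f-df(\eta)\,\delta_\eta p=\delta_\eta h,
\end{equation}
where $\delta_\eta$ is taken in order $j$ on the left and in order $j+1$ on the right.
\end{lem}

\begin{proof}
Let $f$ have order $\le r$ with $r>j$. The top differential of $H_pf=h$ in order $r+1$ reads $dp(\eta)\,f_{(r)}=0$ in $\M$. The linear form $dp(\eta)$ is non-zero and is not divisible by $p$. So $f_{(r)}=0$ by Lemma \ref{L1}, and the order drops. For $r=j$ the top differential, evaluated on $v(\eta)$, is \eqref{refr}.
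\end{proof}

\begin{lem}\label{L3}
Let $\sigma$ be a ray invariant, and fix $(z,\xi)$. Suppose that
\[
dp(\eta)\,a(\eta)=d\sigma(\eta)\,\gamma(\eta)
\]
for all $\eta$ on the cone near $\xi$, with $a$ and $\gamma$ holomorphic. Then $\gamma(\xi)=0$.
\end{lem}

\begin{proof}
Take a curve $\eta(t)=\xi+t\zeta+O(t^2)$ on the cone, with an arbitrary tangent vector $\zeta$. Then $dp(\eta(t))=O(t^2)$. If $\gamma(\xi)\ne0$, it follows that $d\sigma(\eta(t))=O(t^2)$, and so $d\sigma(\zeta)=0$. This contradicts the definition of a ray invariant.
\end{proof}

\begin{theorem}\label{T1}
A regular system with a ray invariant is linearly degenerate. In particular, this holds for every regular system with a non-trivial recursion operator.
\end{theorem}

\begin{proof}
By Lemma \ref{L2}, $\sigma$ has order $\le s$ and satisfies \eqref{refr} with $h=0$. Lemma \ref{L3} with $\gamma(\eta)=\delta_\eta p(z,\xi)$ gives the required identity on an open subset of $\{p=0\}$. It holds everywhere by irreducibility. The second claim follows from Proposition \ref{P1}.
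\end{proof}

\section{Equations of the second order}\label{S3}

Now let $\E$ be a non-degenerate scalar equation $F(x,u,q,U)=0$, where $q=(u_i)$, $U=(u_{ij})$ and $n\ge3$. Write $p=\la\xi,\xi\ra$. This form defines a conformal structure on each solution, and the rays are its null geodesics. Let $Q\subset\mathbb P^{n-1}$ be the quadric of null directions.

We take $s=2$ in general, and $s=1$ when $\E$ is quasilinear. Put $\Gamma(\xi,\eta)=\delta_\eta p(z,\xi)$. This is a section of $\mathcal O(2,s)$ on $Q\times Q$. For $s=2$ it equals $F_{UU}(\xi^2,\eta^2)$ and is symmetric. A ray invariant has order $\le s$ and satisfies
\begin{equation}\label{R2}
2\la\xi,\eta\ra\,\delta_\eta\sigma=\Gamma(\xi,\eta)\,d\sigma(\eta)\qquad\text{for all null }\eta.
\end{equation}

\subsection{Planar invariants and Lax pairs}

Call $\sigma$ \emph{planar} in the following two cases: $n=3$ and $\sigma$ is constant on the null lines, or $n=4$ and $\sigma$ is constant on the null planes of one of the two families. In both cases a level set $\sigma=\lambda$ determines a maximal null subspace $\Pi_\lambda$ of covectors. Its annihilator is a rank 2 distribution, spanned by two vector fields whose coefficients depend on $\lambda$ and on the 2-jet of $u$.

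If this distribution is integrable on every solution and for every $\lambda$, we say that $\E$ has an \emph{isospectral Lax pair}. The word refers to the absence of $\p_\lambda$ in the two fields.

\begin{lem}\label{L4}
A planar ray invariant gives an isospectral Lax pair. If $n=4$, the conformal structure of every solution is half-flat.
\end{lem}

\begin{proof}
Fix a solution and a metric $g$ in its conformal class, and identify vectors with covectors. Since $\sigma$ is constant on rays, a null geodesic that is tangent to $\Pi_\lambda$ at one point stays tangent to it. Thus $\nabla_XX\in\Pi_\lambda$ for the sections $X$ of $\Pi_\lambda$.

Let $n=3$, and let the 1-form $\xi$ span $\Pi_\lambda$ and correspond to the vector $X$. Then $\iota_Xd\xi$ is proportional to $\xi$, and $\xi(X)=0$. So $\iota_X(\xi\wedge d\xi)=0$, that is, $\xi\wedge d\xi=0$.

Let $n=4$. For sections $X,Y,Z$ of $\Pi_\lambda$, the tensor $g(\nabla_XY,Z)$ is skew in $Y,Z$ and also in $X,Y$. It vanishes because $\Pi_\lambda$ has rank 2. Hence $\nabla_XY\in\Pi_\lambda^\perp=\Pi_\lambda$, and the distribution is integrable. It also follows that $g(R(X,Y)X,Y)=0$. This holds for an open set of planes in one family, so the corresponding half of the Weyl tensor is zero.
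\end{proof}

\begin{lem}\label{L5}
Let $\sigma$ be a ray invariant. If $\sigma$ is not planar, or if $n=3$ and $s=2$, then $\Gamma$ is divisible by $\la\xi,\eta\ra$ on $Q\times Q$.
\end{lem}

\begin{proof}
Let $n\ge4$. The divisor $\la\xi,\eta\ra=0$ is reduced, and on it \eqref{R2} gives $\Gamma(\xi,\eta)\,d\sigma(\eta)=0$. The null covectors in $\xi^\perp$ span $\xi^\perp$, which is the tangent space of the cone. For $n\ge5$ they form an irreducible variety, so $d\sigma$ does not vanish identically on it. For $n=4$ they form two planes, and at a generic point $d\sigma$ is non-zero on both, because $\sigma$ is not planar. In either case $\Gamma$ vanishes on an open subset of each component of the divisor, hence on all of it.

For $n=3$ the divisor is twice the diagonal. If $\sigma$ is not planar, it has non-zero degree, so $d\sigma(\xi)\ne0$ at a generic point. Then \eqref{R2} shows that $\Gamma$ vanishes to the second order on the diagonal. If $s=2$, the same follows from Theorem \ref{T1} and the symmetry of $\Gamma$.
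\end{proof}

\subsection{Equations with frozen coefficients}

For $s=2$, fix the values of $x,u,q$ in $F$ and in $\sigma$. This gives an equation $F(U)=0$, and we denote by $X$ the corresponding hypersurface. The third derivatives of its solutions run over the span of the cubes of null covectors. Therefore \eqref{R2} says exactly that the frozen function $\sigma$ is a ray invariant of the frozen equation.

We regard $U$ as the Lagrangian subspace $\{dq=U\,dx\}$ of $\C^{2n}$. The group $\op{Sp}(2n)$ acts on the equations $F(U)=0$ by contact transformations. An affine chart of the Lagrangian Grassmannian consists of the subspaces transversal to a fixed Lagrangian subspace $L_\infty$.

\begin{lem}\label{L6}
Suppose $F(U)=0$ has a ray invariant $\sigma(U,\xi)$, and $\Gamma$ is divisible by $\la\xi,\eta\ra$. Then there is a unique $L_\infty$ such that $X$ is a hyperplane in the corresponding chart. In this chart $\sigma$ does not depend on $U$.
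\end{lem}

\begin{proof}
We have $\Gamma=\la\xi,\eta\ra\,T(\xi,\eta)$ with a symmetric matrix $T=T(U)$. The squares of null covectors span $T_UX$. So the second fundamental form $F_{UU}|_{T_UX}$ vanishes if and only if $T(U)=0$. Moreover, by \eqref{R2}, $\sigma$ is annihilated by the fields
\[
Y_A=\p_A-\tfrac12(AT\xi)\cdot\p_\xi,\qquad A\in T_UX,
\]
which are tangent to $\{p=0\}$.

Move a given point of $X$ to $U=0$. Up to linear maps, the changes of chart that fix this point are $U\mapsto U(1+SU)^{-1}=U-USU+\cdots$ with symmetric $S$. Such a change adds $2\la\xi,\eta\ra S(\xi,\eta)$ to $\Gamma$ at the origin. Thus divisibility does not depend on the chart. Also, for each $U\in X$ there is a unique subspace $L_\infty(U)$ in whose chart $T(U)=0$. In the original chart it is
\begin{equation}\label{Linf}
L_\infty(U)=\{dx=\tfrac12T(U)\,(dq-U\,dx)\}.
\end{equation}
We show that it does not depend on $U$.

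Choose the chart so that the given point is $U=0$, $T(0)=0$, and $F=\op{tr}U+O(|U|^3)$. Then $T=T_1(U)+O(|U|^2)$ with $T_1$ linear, and the null cone is constant up to $O(|U|^2)$. Differentiating the formula for $\Gamma$, we get for null $\xi,\eta,\zeta$
\[
F_{UUU}(0)(\xi^2,\eta^2,\zeta^2)=\la\xi,\eta\ra\;T_1(\zeta^2)(\xi,\eta).
\]
The left side is a symmetric section of $\mathcal O(2,2,2)$ on $Q^3$. So it is divisible by each of $\la\xi,\eta\ra$, $\la\xi,\zeta\ra$, $\la\eta,\zeta\ra$. Their divisors have no common components, and hence it is a constant multiple of their product. This means that $T_1(A)=cA$ for traceless $A$. Consequently, at $U=0$,
\[
[Y_A,Y_B]=\tfrac c2\,\bigl([A,B]\,\xi\bigr)\cdot\p_\xi .
\]
The commutators of traceless symmetric matrices span $\mathfrak{so}(n)$, which acts transitively on the punctured null cone. Since $\sigma$ has non-zero differential along the cone, $c=0$.

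Thus $T=O(|U|^2)$, and by \eqref{Linf} the differential of $L_\infty(U)$ vanishes at the given point. This point was arbitrary, so $L_\infty$ is constant. In its chart $T\equiv0$. Hence $X$ is a hyperplane and $Y_A=\p_A$.
\end{proof}

For $s=1$ we fix $x,u$ and consider the equation $g^{ij}(q)u_{ij}=0$. Again \eqref{R2} says that the frozen $\sigma$ is its ray invariant. The relevant group is now $\op{GL}(n+1)$, acting linearly on $(x,u)$.

\begin{lem}\label{L7}
Suppose $g^{ij}(q)u_{ij}=0$ has a ray invariant $\sigma(q,\xi)$, and $\Gamma$ is divisible by $\la\xi,\eta\ra$. Then there is a unique direction $\kappa$ in $\C^{n+1}$ such that, in linear coordinates with $\kappa=\la\p_u\ra$, the conformal class of $g$ does not depend on $q$.
\end{lem}

\begin{proof}
Now $\Gamma=\la\xi,\eta\ra\,T(\xi)$ with a vector $T=T(q)$, and $\sigma$ is annihilated by the fields $Y_\eta=\eta\cdot\p_q-\frac12T(\xi)\,\eta\cdot\p_\xi$ for all $\eta$.

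Move a given point to $q=0$. The substitution $\tilde x=x+uS$ gives $\xi=\tilde\xi+S(\tilde\xi)\,q$, and so adds $2S$ to $T(0)$. Hence for each $q$ there is a unique direction $\kappa(q)$, transversal to the hyperplane $du=q\,dx$, such that $T(q)=0$ in coordinates adapted to $\kappa(q)$. It differs from $\la\p_u\ra$ by $O(|T(q)|)$.

Choose the coordinates and the conformal factor so that $T(0)=0$ and $g=1+O(|q|^2)$. Write $T=T_1(q)+O(|q|^2)$. For null $\xi$ we get
\[
g_{qq}(0)(\eta,\zeta)(\xi,\xi)=\la\xi,\eta\ra\;T_1(\zeta)(\xi).
\]
By symmetry in $\eta$ and $\zeta$, this equals $c\,\la\xi,\eta\ra\la\xi,\zeta\ra$. So at $q=0$
\[
[Y_\eta,Y_\zeta]=\tfrac c2\bigl(\la\zeta,\xi\ra\,\eta-\la\eta,\xi\ra\,\zeta\bigr)\cdot\p_\xi .
\]
For $c\neq0$ these fields span $\mathfrak{so}(n)$, so $c=0$ as before. Thus $\kappa$ is constant. In adapted coordinates $\Gamma\equiv0$, which means that the null cone does not depend on $q$.
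\end{proof}

\subsection{Reduction to a semilinear equation}

\begin{prop}\label{P2}
A second order equation with a non-planar ray invariant is contact equivalent to an equation
\begin{equation}\label{semi}
g^{ij}(x)\,u_{ij}=N(x,u,q).
\end{equation}
\end{prop}

\begin{proof}
Apply Lemmas \ref{L5} and \ref{L6} at each point of $J^1$. We obtain a Lagrangian subbundle $L_\infty$ of the contact distribution, which is holomorphic by \eqref{Linf}. We claim that it is integrable.

Choose a coframe $\theta,\omega^i,\pi_i$ on $J^1$ such that $\theta$ is a contact form, $d\theta\equiv\omega^i\wedge\pi_i \pmod\theta$, and $L_\infty=\{\theta=\omega^i=0\}$. On a solution $\pi_i=U_{ij}\omega^j$, and we write covectors as $\xi_i\omega^i$. By Lemma \ref{L6} the coframe can be chosen so that the equation is $\op{tr}U=f$ with $f$ a function on $J^1$. Then $p=\sum\xi_i^2$, and $\sigma$ does not depend on $U$.

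Let $e_a$ be the frame on the solution dual to $\omega^a$. As vectors on $J^1$, the $e_a$ are affine in $U$. The equation $H_p\sigma=0$ reads
\[
\xi_a\,e_a(\sigma)-\xi_a\,\sigma_{\xi_b}\,\xi_i\,d\omega^i(e_a,e_b)=0 .
\]
Put $\sigma'=(\sigma_{\xi_b})$, and let $\Omega$ be the restriction of $\xi_i\,d\omega^i$ to $L_\infty$. The part quadratic in $U$ gives
\begin{equation}\label{Om}
\Omega(U\xi,U\sigma')=0\qquad\text{for all traceless }U.
\end{equation}

The vectors $\xi$ and $\sigma'$ are independent. Their orthogonal complement is the kernel of $d\sigma$ in $\xi^\perp$ and has dimension $n-2$. At a generic point it is not totally null, since otherwise $n\le4$ and $\sigma$ is planar. So it contains a vector $\nu$ with $\la\nu,\nu\ra\ne0$. Adding a multiple of $\nu^2$ to $U$ changes the trace but changes neither $U\xi$ nor $U\sigma'$. Hence \eqref{Om} holds for all symmetric $U$.

The pairs $(a,b)=(U\xi,U\sigma')$ fill the hyperplane $\la a,\sigma'\ra=\la b,\xi\ra$ in $\C^{2n}$. A quadratic form vanishing on a hyperplane has rank at most 2, while for $\Omega\ne0$ the form $\Omega(a,b)$ has rank at least 4. So $\Omega=0$ for an open set of null $\xi$. Thus all $d\omega^i$ vanish on $L_\infty$. So does $d\theta$, and the claim is proved.

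A Legendrian foliation is locally contact equivalent to the fibration $J^1\to J^0$ \cite{AG}. After this transformation the equation is quasilinear, and $\sigma$ is still a non-planar ray invariant. Now Lemmas \ref{L5} and \ref{L7} with $s=1$ give a field of directions $\kappa$ on $J^0$. We rectify it to $\la\p_u\ra$ by a point transformation. After division by a factor, the symbol then depends on $(x,u)$ only.

Finally, Theorem \ref{T1} with $s=0$ shows that $\p_up$ vanishes on the cone. So the conformal class of the symbol does not depend on $u$.
\end{proof}

\subsection{Semilinear equations and the main theorem}

Equation \eqref{semi} may have many ray invariants, for instance when $g$ is flat. Here we need the lower order terms of the recursion operator.

\begin{prop}\label{P3}
If equation \eqref{semi} has a non-trivial recursion operator, then it is point equivalent to a linear equation.
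\end{prop}

\begin{proof}
Normalize $g^{nn}=1$ and write $p_n=\p p/\p\xi_n$. Regard functions on the cone as functions of the jet and of $\xi_1,\dots,\xi_{n-1}$, and put
\[
\{a,b\}=\sum_{i<n}\bigl(a_{\xi_i}D_ib-b_{\xi_i}D_ia\bigr).
\]
In the Appendix we show that there are a ray invariant $\sigma(x,\xi)$ and functions $r_1,r_2$ of finite order with the following properties. First,
\begin{equation}\label{sub1}
H_pr_1=p_n\{\lambda_1,\sigma\}+\cdots,\qquad \lambda_1=N_q(\xi)/p_n+\cdots,
\end{equation}
where $N_q(\xi)=\sum N_{q_i}\xi_i$. Second, if $N_q$ depends on $x$ only, then
\begin{equation}\label{sub2}
H_pr_2=p_n\{\lambda_2,\sigma\}+\cdots,\qquad \lambda_2=N_u/p_n+\cdots.
\end{equation}
The dots denote functions of $(x,\xi)$.

Suppose that $\lambda_l$ ($l=1$ or $2$) has order $\le j$, where $j\ge0$. By Lemma \ref{L2},
\[
dp(\eta)\,\delta_\eta r_l=-p_n\,d\sigma(\eta)\,\delta_\eta\lambda_l .
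\]
By Lemma \ref{L3}, $\delta_\eta\lambda_l$ vanishes for $\eta=\xi$. We use this three times.

For $\lambda_1$ and $j=1$ we get $N_{qq}(\xi,\xi)=0$ on the cone, so $N_{q_iq_j}=h\,g^{ij}$. The symmetry of the third derivatives of $N$ forces $h=h(x,u)$. The substitution $\tilde u=\phi(x,u)$ with $\phi_{uu}=-\frac12h\,\phi_u$ removes the quadratic term. So we may assume that $N=b^i(x,u)\,q_i+c(x,u)$.

For $\lambda_1$ and $j=0$ we now get $b^i_u\,\xi_i=0$ on the cone, so $b=b(x)$. Then \eqref{sub2} applies, and for $\lambda_2$ and $j=0$ we get $c_{uu}=0$.
\end{proof}

\begin{theorem}\label{T2}
Let a non-degenerate scalar second order equation in $n\ge3$ independent variables have a non-trivial recursion operator. Then one of the following holds.
\begin{enumerate}
\item The equation is contact equivalent to a linear one.
\item We have $n=3$ or $n=4$, the equation is not contact equivalent to a semilinear equation \eqref{semi}, and the level sets of the symbol of the recursion operator define an isospectral Lax pair.
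\end{enumerate}
In case {\rm(2)} with $n=4$, the conformal structure of every solution is half-flat.
\end{theorem}

\begin{proof}
If the equation is contact equivalent to \eqref{semi}, then (1) holds by Proposition \ref{P3}. Otherwise the ray invariant of Proposition \ref{P1} is planar by Proposition \ref{P2}, and Lemma \ref{L4} applies.
\end{proof}

\begin{rk}
In case (2) no contact transformation makes the Lax pair independent of the solution. Indeed, the subspaces $\Pi_\lambda$ sweep out an open part of the null cone, so the equation would then be semilinear.
\end{rk}

\section{Classification and examples}\label{S4}

\subsection{Equations of Hirota type}

These are the equations $F(U)=0$; we assume that the hypersurface $X$ is connected. The following five equations in 4D, together with the linear one, form the list of Doubrov and Ferapontov \cite{DF}:
\begin{equation}\label{heav}
\begin{gathered}
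u_{13}+u_{24}+u_{11}u_{22}-u_{12}^2=0,\qquad u_{13}=u_{12}u_{44}-u_{14}u_{24},\\
u_{13}u_{24}-u_{14}u_{23}=1,\qquad u_{11}+u_{22}+u_{13}u_{24}-u_{14}u_{23}=0,\\
\alpha\,u_{12}u_{34}+\beta\,u_{13}u_{24}+\gamma\,u_{14}u_{23}=0\quad(\alpha+\beta+\gamma=0,\ \alpha\beta\gamma\ne0).
\end{gathered}
\end{equation}
We use the following theorem of Ferapontov, Kruglikov and Novikov \cite{FKN}: if a non-degenerate Hirota type equation in 4D has half-flat conformal structure on every solution, then it is $\op{Sp}(8,\C)$-equivalent to a linear equation or to one of \eqref{heav}.

\begin{theorem}\label{T3}
A non-degenerate equation $F(U)=0$ in $n\ge3$ variables has a non-trivial recursion operator if and only if it is $\op{Sp}(2n,\C)$-equivalent to a linear equation, or $n=4$ and it is equivalent to one of the equations \eqref{heav}.
\end{theorem}

\begin{proof}
Suppose a non-trivial recursion operator exists. Freezing the 1-jet in its symbol, we get a ray invariant $\sigma(U,\xi)$. If $n\ne4$, or if $\sigma$ is not planar, then Lemmas \ref{L5} and \ref{L6} show that the equation is linearizable. If $n=4$ and $\sigma$ is planar, then Lemma \ref{L4} and the quoted theorem give the list. These arguments apply to an open part of $X$, and the conclusion extends to $X$ by analytic continuation.

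Conversely, a linear equation with constant coefficients has the recursion operator $\psi=D_1\varphi$. For the first equation in \eqref{heav} take \eqref{ex}. For the other four, up to equivalence, \cite[\S4.3]{KM} gives a system of two first order equations for $\psi$ that is compatible whenever $\ell\varphi=0$ and implies $\ell\psi=0$; see also \cite{DM,MS}. These systems satisfy Definition \ref{RO} and are non-trivial.
\end{proof}

\begin{rk}
In 3D there is a 21-parameter family of integrable equations of Hirota type \cite{FHK}. By Theorem \ref{T3}, only its linearizable members have non-trivial recursion operators.
\end{rk}

\subsection{Examples}

For the dispersionless KP equation we have $p=\xi_x\xi_t-u\,\xi_x^2-\xi_y^2$ and $s=0$. Since $\p_up=-\xi_x^2$ does not vanish on the cone, Theorem \ref{T1} excludes non-trivial recursion operators. The same argument applies to the Khokhlov--Zabolotskaya equation in 4D. For the Boyer--Finley equation $s=2$, and $\Gamma(\xi,\xi)$ is a non-zero multiple of $\xi_t^4$.

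Linear degeneracy is not sufficient. For the minimal hypersurface equation, $p=(1+q\cdot q)\,\xi\cdot\xi-(q\cdot\xi)^2$, and on the cone
\[
\Gamma(\xi,\eta)=-\frac{2\,q\cdot\xi}{1+q\cdot q}\,\la\xi,\eta\ra .
\]
So the equation is linearly degenerate. However, in the notation of the proof of Lemma \ref{L7}, $T(0)=0$ and $c=-2$. The equation is invariant under rotations of $(x,u)$, which act locally transitively on $q$, so $c\ne0$ at every generic point. Hence it has no ray invariants, and no non-trivial recursion operators, for any $n\ge3$.

Finally, the proof of Proposition \ref{P3} shows that for $n\ge3$ the equation $\Box u=f(u)$ has a non-trivial recursion operator only if $f$ is affine.

\section{Conclusion}

For second order equations in three or more variables, a recursion operator is a more restrictive sign of integrability than a dispersionless Lax pair. Apart from the linearizable equations, it occurs only in dimensions three and four, and its symbol is then a spectral parameter that is constant along the Lax fields.

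We have proved the converse only in the Hirota class. It remains open whether every equation with a Lax pair as in case (2) of Theorem \ref{T2} has a recursion operator; the method of \cite{Se} produces one in many cases.

Our arguments use the irreducibility of the characteristic polynomial in an essential way. They do not apply to the Manakov--Santini system considered in \cite{MS}, for which this polynomial is the square of a quadric. For such systems the symbol of a recursion operator should be a matrix, and it may have constant eigenvalues without being scalar.

\appendix
\section{The complete symbol}

We prove \eqref{sub1} and \eqref{sub2}. The computation is a multidimensional version of the formal symmetry equation of \cite{MSS}.

Put $t=x^n$ and $\xi'=(\xi_1,\dots,\xi_{n-1})$. Write $\ell=D_t^2+aD_t+b$, where $a$ and $b$ are operators in $D_1,\dots,D_{n-1}$. Let $\mathbb K$ be the fraction field of $K[\xi]/(p)$, and let $\tau\in\mathbb K$ be the class of $\xi_n$. This field is a quadratic extension of $K(\xi')$, so the derivations $D_i$ and $\p_{\xi'}$ extend to it.

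Let $\Psi$ be the skew field of formal series $r_0+r_1+\cdots$, with $r_j\in\mathbb K$ homogeneous of degree $d-j$ for some integer $d$, and with the product
\[
r\circ r'=\sum_\alpha\frac1{\alpha!}\;\p_{\xi'}^\alpha r\;D^\alpha r'\qquad(\alpha\in\mathbb Z_{\ge0}^{n-1}).
\]
Denote by $r_t$ the result of applying $D_t$ to all terms of $r$. The Riccati equation
\[
\Lambda_t+\Lambda\circ\Lambda+a\circ\Lambda+b=0
\]
has a unique solution $\Lambda=\tau+\lambda_1+\lambda_2+\cdots$, since each $\lambda_j$ is found by dividing by $p_n\ne0$. The terms of degrees $1$ and $0$ give the formulae for $\lambda_1$ and $\lambda_2$ in \eqref{sub1} and \eqref{sub2}.

The rule $D_t\cdot r=r_t+r\circ\Lambda$, together with left multiplication, makes $\Psi$ a module over the ring $\Psi[D_t]\supset\D$. An operator whose symbol does not vanish at $\xi_n=\tau$ multiplies leading terms by this value, and so acts injectively. Since $\ell\cdot1=0$, we get a $\D$-linear map $M\to\Psi$ that preserves leading terms.

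Let $w,w'$ and $C$ be as in the proof of Proposition \ref{P1}, chosen so that $\sigma$ is a ray invariant. Let $A,B\in\Psi$ be the images of $w,w'$. The operator
\[
E=D_t-(D_t\cdot A)\circ A^{-1}
\]
has symbol $\xi_n-\tau$ and annihilates $A$. Divide $C$ by $E$ in $\Psi[D_t]$. The remainder lies in $\Psi$ and annihilates $A$, so it is zero, and $C=PE$. By \eqref{C}, the symbol of $P$ at $\xi_n=\tau$ equals $h\,p_n\ne0$. So $C\cdot B=0$ implies $E\cdot B=0$. For $\mathcal R=A^{-1}\circ B=\sigma+r_1+r_2+\cdots$ this is the equation
\[
\mathcal R_t=\Lambda\circ\mathcal R-\mathcal R\circ\Lambda .
\]

On the cone we have $D_t-\{\tau,\cdot\}=H_p/p_n$. The leading term of the equation is $H_p\sigma=0$, so $\sigma=\sigma(x,\xi)$ by Lemma \ref{L2}. The next term is
\[
H_pr_1/p_n=\{\lambda_1,\sigma\}+f_1,
\]
where $f_1$ is built from derivatives of $\tau$ and $\sigma$. This is \eqref{sub1}. If $N_q$ depends on $x$ only, then $\lambda_1$ is a function of $(x,\xi)$, and by Lemma \ref{L2} so is $r_1$. The third term is
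\[
H_pr_2/p_n=\{\lambda_2,\sigma\}+f_2,
\]
where $f_2$ is built from derivatives of $\tau,\lambda_1,\sigma$ and $r_1$. This is \eqref{sub2}.

\end{document}
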